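\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ccal}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\szego}{Szeg\H{o} }
\newcommand{\kahler}{K\"ahler }

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Variance of smooth statistics of random zeros]
{Variance of smooth statistics of random zeros on complex manifolds:
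a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch found the asymptotic variance, of order
$N^{2k-m-2}$, of the integral of a $\ccal^3$ form over the common zeros of
$k$ Gaussian sections of the $N$-th power of a positive line bundle on an
$m$-dimensional compact \kahler manifold. We give a short proof of their
theorem, including its error term, for all $1\le k\le m$. The variance is
written as a series of integrals of smooth forms, and each integral is
compared with its flat counterpart by the Schwarz lemma. No singular
currents are multiplied, and the only estimate we quote is H\"ormander's.
The flat integrals can be evaluated, which gives a closed formula for the
leading term and proves its conjectured pointwise positivity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the fluctuation of the common zero set of
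several Gaussian random holomorphic sections of high degree, as measured by
a smooth test form. Shiffman and Zelditch determined the mean of such a
statistic in \cite{SZ1} and its variance in \cite{SZ4}. In higher
codimension their variance theorem depends on a long analysis of singular
currents, carried out in \cite{SZ3}. Our purpose is to prove the theorem
using smooth forms only.

We first fix the setting. Let $(L,h)$ be a positive Hermitian holomorphic
line bundle over a compact complex manifold $M$ of dimension $m$. Give $M$
the \kahler form $\om=\frac i2\Theta_h=\pi c_1(L,h)$ and the volume form
$\Om_M=\om^m/m!$, and put $|f\Om_M|=|f|$. A {\it random section\/} of $L^N$
is a sum $s=\sum a_jS_j$, where $\{S_j\}$ is an orthonormal basis of
$H^0(M,L^N)$ for the $L^2$ inner product defined by $h^N$ and $\Om_M$, and
the $a_j$ are independent standard complex Gaussians ($\E|a_j|^2=1$). For
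independent random sections $s_1,\dots,s_k$ and a form $\phi$ of bidegree
$(m-k,m-k)$, we write
$$(Z_{s_1,\dots,s_k},\phi)=\int_{\{s_1=\cdots=s_k=0\}}\phi\,.$$

\begin{theo}\label{main} {\rm \cite[Theorem 1.1]{SZ4}}
For $1\le k\le m$ there is a universal Hermitian form $B_{mk}$ on
$T^{*m-k+1,m-k+1}(M)$ such that, for every real $(m-k,m-k)$-form $\phi$ of
class $\ccal^3$ and every $\ep>0$,
$$\var(Z_{s_1,\dots,s_k},\phi)=N^{2k-m-2}\left[\int_M
B_{mk}(\ddbar\phi,\ddbar\phi)\,\Om_M+O(N^{-\frac12+\ep})\right].$$
For $k=1$, one has
$B_{m1}(f\Om_M,f\Om_M)=\frac14\pi^{m-2}\zeta(m+2)\,|f|^2$.
\end{theo}

{\it Universal\/} means that in every unitary coframe $B_{mk}$ is one and
the same Hermitian form on $\Lambda^{m-k+1,m-k+1}(\C^m)^*$, depending only
on $m$ and $k$. The proof below gives the error term with a power of
$\log N$ in place of $N^\ep$.

It was conjectured in \cite{SZ4} that $B_{mk}$ is positive definite also
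for $k>1$. Guo \cite{Gu} recently showed that the {\it integral\/} in
Theorem \ref{main} is positive when $\ddbar\phi\not\equiv0$. As a
by-product of our proof we obtain the pointwise statement.

\begin{theo}\label{positive}
Let $\xi_1,\xi_2,\dots$ be independent $(1,0)$-covectors at a point of $M$,
with independent standard complex Gaussian coefficients in a unitary
coframe, and let $\theta_l=\frac i2\xi_l\wedge\bar\xi_l$. Then
$$B_{mk}(\al,\al)=\frac{\pi^{m-2k}}4\sum_{j=1}^k\binom kj
\left[\sum_{n=j}^\infty\binom{n-1}{j-1}\frac1{n^{m+2}}\right]
\E\,\big|\theta_1\wedge\cdots\wedge\theta_{j-1}\wedge\om^{k-j}\wedge\al
\big|^2.$$
In particular, $B_{mk}$ is positive definite for all $1\le k\le m$.
\end{theo}

Let us compare the two proofs of Theorem \ref{main}. The original one
expresses the variance through wedge powers of the fourth derivatives of a
bipotential $Q_N$. These derivatives blow up along the diagonal of
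$M\times M$. One must therefore justify the products by smoothing
\cite[Theorem 3.13]{SZ3} and control the scaling limit at the singularity
\cite[Lemmas 3.7 and 3.9]{SZ3}. One also uses the \szego kernel asymptotics
of \cite{SZ2}, both near the diagonal and far from it.

We never form these derivatives, and argue instead in three steps.
\begin{enumerate}
\item Cutting by one section at a time, we expand the covariance in powers
of the normalized \szego kernel {\it before\/} making the next cut. All
test forms then stay smooth, and the variance becomes a series
$\sum I_\n$ indexed by the nonzero $\n\in\Z_{\ge0}^k$.
\item In $I_\n$ we integrate by parts in the factor with the largest index.
The other factors are bounded uniformly in their indices, so the rescaled
term is of size $|\n|^{-m-2}$, which is summable.
\item This upper bound persists along a complex line joining the data on
$M$ to those of flat space. The Schwarz lemma turns it into the asymptotic
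formula with its error term.
\end{enumerate}
The argument needs so little about the \szego kernel that we prove what is
needed directly from H\"ormander's estimate.

Several ingredients come from earlier work. Restriction to the zero set of
the preceding sections is used for the mean in \cite[Proposition 2.2]{SZ3},
and by Shiffman \cite{Sh1} for an upper bound on the variance. The
expansion in powers of the kernel is due to Sodin and Tsirelson \cite{ST}
in dimension one. The closest work in higher codimension is \cite{Gu},
which expands each section in Wiener chaos to prove central limit theorems.
It obtains two-sided variance bounds and the limits of selected chaos
components, and quotes \cite{SZ4} for Theorem \ref{main}. Our terms $I_\n$
correspond to the joint chaos components, although we make no use of this.
The kernel estimate is proved by Tian's method of peak sections \cite{Ti}.

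Section \ref{background} contains the kernel estimate and a Gaussian
integral. Theorem \ref{main} is proved in \S\ref{s-main} and Theorem
\ref{positive} in \S\ref{s-positive}. We close with two questions in
\S\ref{s-open}.

\section{Background}\label{background}

Throughout, $N$ is large, $R=\log N$, and $dd^c=\frac i{2\pi}\ddbar$. We
write $O^*(a)$ for $O(aR^A)$ with some fixed $A$. All implied constants are
uniform in the points of $M$ and in the indices $n,\n$. The Euclidean
\kahler and volume forms on $\C^m$ are $\om_0$ and $\Om_0$. Scaling the
inner product does not change the law of the zeros, so from now on we
define it with the volume form $(N/\pi)^m\Om_M$.

We quote three standard facts.
\begin{itemize}
\item {\it Bertini's theorem\/} \cite{GH}. If $H^0(M,L^N)$ has no base
points and $V\subset M$ is a compact complex submanifold, then $s|_V$
vanishes transversally for almost every $s$.
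\item {\it The Poincar\'e--Lelong formula\/} \cite{GH}. For a holomorphic
function $f\not\equiv0$ on a connected complex manifold, $dd^c\log|f|^2$ is
the current of integration over the divisor of $f$.
\item {\it H\"ormander's estimate\/} \cite{Ho}, \cite[Ch.~VIII]{De}. There
is a constant $C$ such that, for all large $N$, every smooth section
$\sigma$ of $L^N$ lies within $L^2$ distance $C\|\dbar\sigma\|$ of
$H^0(M,L^N)$.
\end{itemize}

\subsection{The \szego kernel}

In a local holomorphic frame $e_L$, write $S_j=f_je_L^{\otimes N}$ and
$K(x,y)=\sum f_j(x)\overline{f_j(y)}$. (Different frames may be used near
$x$ and near $y$.) We shall see that $K(x,x)>0$. Thus
$$p(x,y)=\frac{|K(x,y)|^2}{K(x,x)K(y,y)}\,,\qquad c=dd^c\log K(x,x)$$
are smooth and independent of the frames. We have $0\le p\le1$ and
$p(x,x)=1$, and $c$ is a closed form cohomologous to $N\om/\pi$.

At each $x\in M$ choose holomorphic coordinates $z$ centered at $x$ and a
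frame $e_L$ with $-\log|e_L|_h^2=|z|^2+O(|z|^3)$. By compactness, this can
be done on balls of a fixed radius with uniform bounds on all derivatives.
Then $\om=\om_0+O(|z|)$. We call $u=\sqrt N z$ the {\it scaled
coordinates\/} at $x$, and we let $U_x=\{|u|\le R\}\subset M$. The
following is a weak form of well-known asymptotics \cite{BSZ,SZ2,DLM}.

\begin{prop}\label{kernel}
For large $N$, the space $H^0(M,L^N)$ has no base points, and:
\begin{itemize}
\item[i)] In the scaled coordinates at $x$, for $|u|,|v|\le R$,
$$p(u,v)=e^{-|u-v|^2}+O^*(N^{-1/2})\ \text{ in }\ccal^4,\qquad
c=\om_0/\pi+O^*(N^{-1/2}).$$
\item[ii)] For any $x,y\in M$, the derivatives of $p$ of order $\le4$ at
$(x,y)$, taken in the scaled coordinates at $x$ and at $y$, are $O(1)$.
\item[iii)] We have $p(x,y)\le\frac12$ for $y\notin U_x$, and
$N^m\int_{M\smallsetminus U_x}p(x,y)\,\Om_M(y)=O^*(N^{-1})$.
\end{itemize}
\end{prop}

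\begin{proof}
We work in the scaled coordinates at $x$. On $\{|u|\le3R\}$ the weight in
the inner product is
\begin{equation}\label{weight}
|e_L^{\otimes N}|^2\,(N/\pi)^m\Om_M
=\big(1+O^*(N^{-1/2})\big)\,\pi^{-m}e^{-|u|^2}\Om_0\,.
\end{equation}
Fix a smooth radial cutoff $\chi$ equal to $1$ for $|u|\le\frac14$ and to
$0$ for $|u|\ge\frac13$. For $|v|\le2R$, put
$$\sigma_v(u)=\chi\Big(\frac{u-v}R\Big)\,e^{u\cdot\bar v-|v|^2/2}\,
e_L^{\otimes N},$$
and define $\kappa_v\in H^0(M,L^N)$ by
$\langle s,\kappa_v\rangle=f(v)e^{-|v|^2/2}$ for all holomorphic
$s=fe_L^{\otimes N}$. The pointwise norm of $\sigma_v$ is
$O(e^{-|u-v|^2/2})$, and $\dbar\sigma_v$ is supported in
$\{|u-v|\ge R/4\}$. Hence $\|\sigma_v\|=O(1)$ and
$\|\dbar\sigma_v\|=O(N^{-1})$. By \eqref{weight} and the Cauchy--Schwarz
inequality,
$$\langle s,\sigma_v\rangle=\frac1{\pi^m}\int
f(u)\,e^{-u\cdot\bar v+|v|^2/2}\,\chi\Big(\frac{u-v}R\Big)e^{-|u-v|^2}
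\,\Om_0(u)+O^*(N^{-1/2})\,\|s\|\,.$$
By the mean value property, the first term is
$a\langle s,\kappa_v\rangle$, where
$a=\pi^{-m}\int\chi(u/R)e^{-|u|^2}\Om_0=1+O(N^{-1})$. So the orthogonal
projection of $\sigma_v$ to $H^0(M,L^N)$ is within $O^*(N^{-1/2})$ of
$a\kappa_v$, and H\"ormander's estimate gives
\begin{equation}\label{peak}
\|\kappa_v-\sigma_v\|=O^*(N^{-1/2}).
\end{equation}

We compute $\langle\sigma_v,\sigma_u\rangle$ with the Gaussian weight in
\eqref{weight}, dropping the cutoffs at a cost of $O(N^{-1})$. With
\eqref{peak} this yields, for $|u|,|v|\le2R$,
\begin{equation}\label{scaling}
K(u,v)\,e^{-(|u|^2+|v|^2)/2}=\langle\kappa_v,\kappa_u\rangle
=e^{u\cdot\bar v-(|u|^2+|v|^2)/2}+O^*(N^{-1/2}).
\end{equation}
In particular $K(x,x)>0$. Now $K(u,v)-e^{u\cdot\bar v}$ is holomorphic in
$(u,\bar v)$, and $e^{(|u|^2+|v|^2)/2}$ varies by a bounded factor on
polydiscs of radius $1/R$. By Cauchy's estimates on such polydiscs,
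\eqref{scaling} holds in $\ccal^4$ for $|u|,|v|\le R$. This gives (i).

For (ii), use the scaled coordinates $u$ at $x$ and $v$ at $y$. Then
$K(u,v)$ is holomorphic in $(u,\bar v)$, and it is bounded for
$|u|,|v|\le1$ by \eqref{scaling} and the Cauchy--Schwarz inequality. Its
derivatives at the origin are therefore bounded. The denominator of $p$ is
controlled by the $\ccal^4$ form of \eqref{scaling}.

For (iii), let $\kappa^x,\sigma^x$ denote the sections $\kappa_0,\sigma_0$
constructed at $x$. Since $\|\kappa^x\|\to1$ uniformly in $x$,
$$p(x,y)\le2\,|\langle\kappa^x,\kappa^y\rangle|^2
=2\,|\kappa^x(y)|_{h^N}^2\,.$$
If $y\notin U_x$, then $\sigma^x$ and $\sigma^y$ have disjoint supports, so
$p(x,y)=O^*(N^{-1})$ by \eqref{peak}. As $\sigma^x$ vanishes outside $U_x$,
the quantity $N^m\int_{M\smallsetminus U_x}p(x,y)\,\Om_M(y)$ is at most
$2\pi^m\|\kappa^x-\sigma^x\|^2=O^*(N^{-1})$.
\end{proof}

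\subsection{Logarithms of Gaussian variables}

The next identity is classical (see \cite{ST,SZ3}).

\begin{lem}\label{log}
If $(\xi,\xi')$ is a complex Gaussian vector with standard marginals and
$|\E\,\xi\bar\xi'|^2=p$, then
$\cov(\log|\xi|^2,\log|\xi'|^2)=\sum_{n\ge1}p^n/n^2$.
\end{lem}

\begin{proof}
We have $\log t=\int_0^\infty(e^{-a}-e^{-at})\,da/a$. The integrand has
constant sign and $\log|\xi|^2\in L^2$, so Fubini's theorem applies. Since
$\E\,e^{-a|\xi|^2-b|\xi'|^2}=[(1+a)(1+b)-abp]^{-1}$, the covariance is
\begin{multline*}
\int_0^\infty\!\!\int_0^\infty\left[\frac1{(1+a)(1+b)-abp}
-\frac1{(1+a)(1+b)}\right]\frac{da\,db}{ab}\\
=\sum_{n\ge1}p^n\left(\int_0^\infty\frac{a^{n-1}\,da}{(1+a)^{n+1}}\right)^2
=\sum_{n\ge1}\frac{p^n}{n^2}\,.\qedhere
\end{multline*}
\end{proof}

\section{The variance asymptotics: Proof of Theorem \ref{main}}
\label{s-main}

\subsection{Cutting by one section}

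Let $s=fe_L^{\otimes N}$ be a random section, with zero set $Z_s$. At each
point, $f(x)/\sqrt{K(x,x)}$ is a standard complex Gaussian. Let $\ell(x)$
be $\log\big(|f(x)|^2/K(x,x)\big)$ minus its mean, which is a constant. By
Lemma \ref{log},
\begin{equation}\label{ell}
\E\,\ell(x)=0,\qquad
\E\,\ell(x)\ell(y)=\sum_{n\ge1}\frac{p(x,y)^n}{n^2}\,.
\end{equation}
Let $V\subset M$ be a compact complex submanifold of pure dimension
$d\ge1$. For almost every $s$, the Poincar\'e--Lelong formula on $V$ gives
\begin{equation}\label{PL}
\int_{V\cap Z_s}\psi=\int_V\big(c\wedge\psi+\ell\,dd^c\psi\big)
\end{equation}
for all smooth $(d-1,d-1)$-forms $\psi$.

On $M\times M$ we write $\al\boxtimes\beta=\al(x)\wedge\beta(y)$ and
$D=dd^c_x\,dd^c_y$, and we introduce the smooth forms
\begin{equation}\label{Tn}
T_0=c\boxtimes c\,,\qquad T_n=n^{-2}D(p^n)\quad(n\ge1).
\end{equation}
They are $\partial$- and $\dbar$-closed in each variable.

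\begin{lem}\label{cut}
For every smooth form $\Psi$ on $M\times M$ of bidegree $(d-1,d-1)$ in each
variable,
$$\E\int_{(V\cap Z_s)\times(V\cap Z_s)}\Psi
=\sum_{n=0}^\infty\int_{V\times V}T_n\wedge\Psi\,.$$
For $n\ge1$ the $n$-th term is bounded by $C_\Psi\vol(V)^2/n^2$.
\end{lem}

\begin{proof}
Apply \eqref{PL} in $x$ and then in $y$. The random integral becomes
$$\int_{V\times V}\Big[T_0\wedge\Psi+\ell(x)\,c(y)\wedge dd^c_x\Psi
+\ell(y)\,c(x)\wedge dd^c_y\Psi+\ell(x)\ell(y)\,D\Psi\Big].$$
Since $\E\,\ell(x)^2$ is a finite constant, we may take expectations under
the integral sign. By \eqref{ell}, the two middle terms drop out and the
last one gives $\sum n^{-2}\int_{V\times V}p^nD\Psi$. Both assertions
follow, by Stokes' theorem and the bound $0\le p\le1$.
\end{proof}

\subsection{A series for the variance}

Let $V_0=M$ and $V_q=\{s_1=\cdots=s_q=0\}$. Almost surely $V_q$ is a
submanifold of codimension $q$. Its volume is not random, as one sees by
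taking a power of $\om$ for $\psi$ in \eqref{PL}. Hence, for fixed $N$,
both the variance and the main term in Theorem \ref{main} are continuous in
$\phi\in\ccal^3$. It is therefore enough to prove the theorem for smooth
$\phi$ with $\|\phi\|_{\ccal^3}\le1$, with constants independent of $\phi$.

Condition on $s_1,\dots,s_{q-1}$ and apply Lemma \ref{cut} with
$V=V_{q-1}$. By the bound in the lemma we may average term by term, and so
$$\E\int_{V_q\times V_q}\Psi=\sum_{n=0}^\infty\ \E
\int_{V_{q-1}\times V_{q-1}}T_n\wedge\Psi\,.$$
The form $T_n\wedge\Psi$ is again smooth, so this can be repeated. Starting
from $q=k$ and $\Psi=\phi\boxtimes\phi$, we reach the iterated series
$$\E\,(Z_{s_1,\dots,s_k},\phi)^2=\sum_{n_k=0}^\infty\cdots
\sum_{n_1=0}^\infty I_\n\,,\qquad
I_\n=\int_{M\times M}T_{n_1}\wedge\cdots\wedge T_{n_k}\wedge
(\phi\boxtimes\phi).$$
In the same way \eqref{PL} gives
$\E(Z_{s_1,\dots,s_k},\phi)=\int_Mc^k\wedge\phi$, whose square is
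$I_{\mathbf 0}$. Thus
\begin{equation}\label{series}
\var(Z_{s_1,\dots,s_k},\phi)=\sum_{\n\ne\mathbf 0}I_\n\,.
\end{equation}
Proposition \ref{term} below shows that this series converges absolutely.

The term $I_\n$ is symmetric in $n_1,\dots,n_k$, so in estimating it we may
arrange the indices in decreasing order. Then $n_1\ge|\n|/k$, where
$|\n|=n_1+\cdots+n_k$. We put $\al=dd^c\phi$ and move $D$ from $T_{n_1}$ to
$\phi\boxtimes\phi$:
\begin{equation}\label{In}
I_\n=\frac1{n_1^2}\int_{M\times M}p^{n_1}\,T_{n_2}\wedge\cdots\wedge
T_{n_k}\wedge(\al\boxtimes\al).
\end{equation}

\subsection{Comparison with flat space}

On $\C^m\times\C^m$, let $T_n^0$ be given by \eqref{Tn} with
$p^0=e^{-|u-v|^2}$ and $c^0=\om_0/\pi$ in place of $p$ and $c$. For
$n\ge1$, the coefficients of $T_n^0$ at $(u,v)$ are those of $T_1^0$ at
$(\sqrt n\,u,\sqrt n\,v)$, so they are $O(e^{-n|u-v|^2/2})$. For constant
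forms $\beta,\beta'$ of bidegree $(m-k+1,m-k+1)$, the flat analogue of
\eqref{In} is
\begin{equation}\label{bn}
b_\n(\beta,\beta')\,\Om_0(u)=\frac1{n_1^2}\int_{v\in\C^m}(p^0)^{n_1}\,
T^0_{n_2}\wedge\cdots\wedge T^0_{n_k}\wedge(\beta\boxtimes\bar\beta').
\end{equation}
Here too the indices are first put in decreasing order. Then
$b_\n=O(|\n|^{-m-2})$. The function $p^0$ and the forms $T^0_n$ are real
and are invariant under translations, unitary maps, and the exchange of $u$
and $v$. Hence $b_\n$ is a $U(m)$-invariant Hermitian form, and it defines
a universal Hermitian form on $T^{*m-k+1,m-k+1}(M)$.

\begin{prop}\label{term}
Uniformly in $\n\ne\mathbf 0$,
$$I_\n=N^{2k-m-2}\left[\int_Mb_\n(\al,\al)\,\Om_M
+O^*(N^{-1/2})\,|\n|^{-m-2}\right].$$
\end{prop}

To bound the $T_n$ we use the following consequence of the chain rule.

\begin{lem}\label{powers}
Let $g$ be a complex-valued $\ccal^4$ function near a point of $\R^{4m}$.
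Suppose that at this point, for some $r\in[0,1]$,
$$|g|\le e^{-r^2/2},\qquad|\nabla g|\le Cr,\qquad
|\nabla^ag|\le C\quad(a=2,3,4).$$
Then $|\nabla^4(g^n)|\le C'n^2$ there for all $n\ge1$, where $C'$ depends
only on $C$ and $m$.
\end{lem}

\begin{proof}
A fourth derivative of $g^n$ is a sum of boundedly many terms
$O(n^l)\,g^{n-l}\,\nabla^{a_1}g\cdots\nabla^{a_l}g$, with $l\le n$,
$a_i\ge1$ and $\sum a_i=4$. Those with $l\le2$ are $O(n^2)$. If $l=3$ or
$4$, then $2l-4$ of the $a_i$ equal $1$, and the term is
$O\big(n^2(nr^2)^{l-2}e^{-nr^2/2}\big)=O(n^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{term}]
Fix $x\in M$ and let $\hat\al=N^{m-k+1}\al$. In the scaled coordinates at
$x$, we have $\hat\al=\al^0+O(RN^{-1/2})$ on $U_x$, where $\al^0$ is the
constant form whose coefficients are those of $\al(x)$ in the coordinates
$z$. Define $J(x)$ by the identity at $u=0$
\begin{equation}\label{J}
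J(x)\,\Om_0(u)=\frac1{n_1^2}\int_{y\in M}p^{n_1}\,T_{n_2}\wedge\cdots\wedge
T_{n_k}\wedge(\hat\al\boxtimes\hat\al).
\end{equation}
Since $\Om_0(u)=N^m\Om_M$ at $x$, we have $I_\n=N^{2k-m-2}\int_MJ\,\Om_M$.
So it suffices to show that
\begin{equation}\label{goal}
J(x)=b_\n(\al^0,\al^0)+O^*(N^{-1/2})\,n_1^{-m-2}.
\end{equation}

Consider first the points $y\notin U_x$. In the scaled coordinates at $x$
and at $y$, the forms $\hat\al$ and $T_n$ are $O(1)$ at $(x,y)$, by
Proposition \ref{kernel} and Lemma \ref{powers} with $r=1$. Moreover
$p^{n_1}\le2^{1-n_1}p$. By Proposition \ref{kernel}(iii), these points
contribute $O^*(N^{-1})\,2^{-n_1}$ to $J(x)$. Likewise, the region $|v|>R$
contributes $O(N^{-1})\,2^{-n_1}$ to \eqref{bn} at $u=0$.

It remains to compare the integrals over $|v|\le R$. By Proposition
\ref{kernel}(i), we can choose $\delta=N^{-1/2}R^A$, with $A$ fixed, so
that $p-p^0$ (in $\ccal^4$), $c-c^0$ and $\hat\al-\al^0$ are all
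$O(\delta/R)$ for $|u|,|v|\le R$. For complex $t$ with $|t|\le1/\delta$,
put
$$p_t=p^0+t(p-p^0),\qquad c_t=c^0+t(c-c^0),\qquad
\al_t=\al^0+t(\hat\al-\al^0).$$
Let $H(t)\,\Om_0(u)$ be the right side of \eqref{J}, integrated only over
$|v|\le R$, with $p_t,c_t,\al_t$ in place of $p,c,\hat\al$ both there and
in \eqref{Tn}. Then $H$ is a polynomial in $t$, and the two integrals to be
compared are $H(1)$ and $H(0)$.

The forms $c_t,\al_t$ and the derivatives of $p_t$ of order $\le4$ are
$O(1)$. Both $p$ and $p^0$ attain their maximum $1$ at $(0,0)$, so $p-p^0$
and $\nabla p_t$ vanish there, as does $\nabla(p-p^0)$. Let
$r=\min(1,|v|)$. By Taylor's formula we have at $(0,v)$, for large $N$,
$$|\nabla p_t|=O(r),\qquad|p_t|\le e^{-r^2}+O(r^2/R)\le e^{-r^2/2}.$$
By Lemma \ref{powers}, all the forms $T_n$ built from $p_t$ and $c_t$ are
$O(1)$. Hence
$$|H(t)|\le\frac C{n_1^2}\int_{|v|\le R}e^{-n_1r^2/2}\,\Om_0(v)
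\le C'R^{2m}\,n_1^{-m-2}\qquad\text{for }\ |t|\le1/\delta\,.$$
The Schwarz lemma now gives
$|H(1)-H(0)|\le2C'\delta R^{2m}n_1^{-m-2}$, which proves \eqref{goal}.
\end{proof}

Since $k\le m$, the sum of $|\n|^{-m-2}$ over the nonzero
$\n\in\Z_{\ge0}^k$ is finite. We insert Proposition \ref{term} into
\eqref{series} and recall that $\al=\frac i{2\pi}\ddbar\phi$. This gives
the asymptotic formula of Theorem \ref{main}, with
\begin{equation}\label{B}
B_{mk}=\frac1{4\pi^2}\sum_{\n\ne\mathbf 0}b_\n\,.
\end{equation}
For $k=1$, \eqref{bn} reads
$b_n(f\Om_0,f\Om_0)=n^{-2}(\pi/n)^m|f|^2$, and the stated value of $B_{m1}$
follows. This completes the proof of Theorem \ref{main}.\qed

\section{Positivity of the leading term: Proof of Theorem \ref{positive}}
\label{s-positive}

We evaluate \eqref{bn} by the Fourier transform. Identify a standard
Gaussian vector $\xi\in\C^m$ with the covector $\sum\xi^a\,du_a$, and let
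$\theta=\frac i2\xi\wedge\bar\xi$. Applying $D$ to
$e^{-n|u-v|^2}=\E\,e^{2i\sqrt n\,\re\,\xi\cdot(u-v)}$, we get
$$T_n^0=\pi^{-2}\,\E\Big[e^{2i\sqrt n\,\re\,\xi\cdot(u-v)}\,
\theta\boxtimes\theta\Big]\qquad(n\ge1).$$
Suppose that $n_1,\dots,n_j$ are the nonzero entries of $\n$. For
independent copies $\xi_2,\dots,\xi_j$ of $\xi$, put
$$F=\big|\theta_2\wedge\cdots\wedge\theta_j\wedge\om_0^{k-j}\wedge\al
\big|^2,\qquad w=\sqrt{n_2}\,\xi_2+\cdots+\sqrt{n_j}\,\xi_j\,.$$
Then \eqref{bn} becomes
\begin{align*}
b_\n(\al,\al)&=\frac{\pi^{2-2k}}{n_1^2}\,\E\left[F\int_{\C^m}
e^{-n_1|v|^2-2i\re\,w\cdot v}\,\Om_0(v)\right]\\
&=\frac{\pi^{m+2-2k}}{n_1^{m+2}}\,\E\Big[F\,e^{-|w|^2/n_1}\Big].
\end{align*}
Let $j\ge2$. The function $F$ depends only on
$\pm\,\xi_2\wedge\cdots\wedge\xi_j$, so it is unchanged when $O(j-1)$ acts
on the tuple $(\xi_2,\dots,\xi_j)$. We may therefore replace $w$ by
$\sqrt{|\n|-n_1}\;\xi_2$. As $F$ is homogeneous of degree $4$ in
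$\xi_2\in\R^{2m}$, a dilation of $\xi_2$ shows that the last expectation is
$(n_1/|\n|)^{m+2}\,\E F$. This is also true for $j=1$, where $w=0$. Thus
\begin{equation}\label{value}
b_\n(\al,\al)=\pi^{m+2-2k}\,|\n|^{-m-2}\,\E F.
\end{equation}
There are $\binom kj\binom{n-1}{j-1}$ indices $\n$ with $j$ nonzero entries
and $|\n|=n$. The formula in Theorem \ref{positive} now follows from
\eqref{B}.

Every term of that formula is nonnegative. If the term $j=k$ vanishes, then
$\theta_1\wedge\cdots\wedge\theta_{k-1}\wedge\al=0$ for all
$\xi_1,\dots,\xi_{k-1}$. By polarization the forms $\xi\wedge\bar\xi$ span
the $(1,1)$-forms, so their products span the $(k-1,k-1)$-forms. The wedge
pairing is nondegenerate, and hence $\al=0$.\qed

\medskip\noindent{\it Remark.\/}
Theorem \ref{main} by itself determines only the integral of
$B_{mk}(\ddbar\phi,\ddbar\phi)$, so we check that \eqref{B} is the form to
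which the conjecture refers. In our notation, with
$Q=\sum_{n\ge1}n^{-2}(p^0)^n$, the form constructed in \cite[\S3.3]{SZ4} is
the coefficient of $\Om_0(u)$ in
$$\frac1{4\pi^2}\sum_{j=1}^k\binom kj\int_{v\ne u}Q\,(DQ)^{j-1}\wedge
(T_0^0)^{k-j}\wedge(\al\boxtimes\bar\al).$$
Since $\sum_{n\ge1}|T_n^0|=O(|u-v|^{-2})$ and $j-1<m$, we may expand and
integrate term by term. The computation of \eqref{value} did not use that
$n_1$ is the largest index, so the result is \eqref{B}.

\section{Further questions}\label{s-open}

We mention two problems to which the series \eqref{series} might be
applied. We have not pursued either of them.

\begin{enumerate}
\item For $k=1$ and smooth $\phi$, Shiffman \cite{Sh2} obtained a complete
asymptotic expansion of the variance. For $k>1$, such an expansion would
follow from an expansion of \eqref{In} whose coefficients and remainders
are summable in $\n$.

\item The variance of the number of zeros in a domain has order
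$N^{m-1/2}$ \cite{SZ3}. For this statistic the integration by parts leading
to \eqref{In} produces boundary terms. Can the argument of \S\ref{s-main}
be adapted to give an equally short proof of that result?
\end{enumerate}

\end{document}
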